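\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf k}
\newcommand{\RR}{\mathbb R}
\newcommand{\tH}{\widetilde H}
\newcommand{\HH}{\mathit{HH}}
\newcommand{\rHH}{\overline{\mathit{HH}}}
\newcommand{\PHHZ}{\mathcal{PHHZ}}
\newcommand{\rP}{\overline{\mathcal{PHHZ}}}
\newcommand{\rB}{\overline{\mathbb{BB}}}
\newcommand{\dil}{d_{\mathit{IL}}}
\newcommand{\dgh}{d_{\mathit{GH}}}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{Optimal stability for bigraded persistence barcodes}
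\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend persistent double homology and its stability theorem from finite to arbitrary pseudo-metric spaces, and sharpen the theorem in every bidegree. Apart from two bars determined by the diameter, each bar dies no later than twice its birth time, and the barcode in a given bidegree does not depend on distances below an explicit threshold. The resulting stability estimate has three constants, and we prove that all three are optimal in every bidegree.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a finite pseudo-metric space with Vietoris--Rips filtration $\{R(X,t)\}_{t\ge0}$. Each $R(X,t)$ has a moment-angle complex, and the double homology of these complexes, in the sense of Limonchenko, Panov, Song and Stanley~\cite{LPSS}, forms a bigraded persistence module $\PHHZ(X)$. Bahri, Limonchenko, Panov, Song and Stanley~\cite[Theorem~4.23]{BLPSS} proved that
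\begin{equation}\label{old}
  \dil(\PHHZ(X),\PHHZ(Y))\le 2\dgh(X,Y)
\end{equation}
for finite $X$ and $Y$. They double points until a correspondence between $X$ and $Y$ becomes a bijection.

For ordinary persistent homology, the analogous inequality holds without any finiteness assumption~\cite{CSO}, so a sample can be compared with the space from which it is drawn. For double homology we know of nothing stronger than~\eqref{old}. Later work has identified double homology with a part of \"uberhomology~\cite{CCC2,V} and has shown that it has rank two on wedge-decomposable complexes~\cite{VS}.

We first remove the finiteness assumption from~\eqref{old}. We show also that $\PHHZ(X)$ has a persistence diagram when $X$ is totally bounded, and that in double cohomology the interleaving is by homomorphisms of algebras.

We then sharpen the inequality itself, and this is new for finite spaces as well. Write $D_X$ for the diameter of $X$. The module $\PHHZ(X)$ always contains the bar $[0,\infty)$ in bidegree $(0,0)$ and the bar $[0,D_X)$ in bidegree $(-1,4)$. The quotient $\rP(X)$ by these two bars is concentrated in the bidegrees $(-i,2j)$ with $i<j\le2i$. For such a bidegree put
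\begin{equation}\label{cij}
  p=j-i-1,\qquad
  c_{ij}=\begin{cases}
   1+\lfloor j/2\rfloor&\text{if }p=0,\\
   1+\lfloor (j-2)/(2p)\rfloor&\text{if }p\ge1,
  \end{cases}
\end{equation}
so that $c_{ij}\ge2$. Our main result (Theorem~\ref{main}) gives, for all bounded $X$ and $Y$,
\begin{equation}\label{new}
  \dil\bigl(\rP_{-i,2j}(X),\rP_{-i,2j}(Y)\bigr)\le
  \min\Bigl\{2\dgh^{\,r}(X,Y),\ \tfrac14\max(D_X,D_Y)\Bigr\}.
\end{equation}
Here $r=\min(D_X,D_Y)/c_{ij}$, and $\dgh^{\,r}\le\dgh$ is the Gromov--Hausdorff distance computed after every distance smaller than $r$ has been replaced by~$r$. None of the constants $2$, $\frac14$ and $c_{ij}$ can be improved, in any bidegree (Corollary~\ref{optimal}).

The estimate comes from an exact description of the possible bars. An interval $[a,b)$ occurs in $\rP_{-i,2j}(X)$ for some finite $X$ of diameter $D$ if and only if
\[
  D/c_{ij}\le a<b\le\min(2a,D).
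\]
In particular, no class of $\rP(X)$ survives a doubling of the scale. This is in sharp contrast with ordinary persistent homology.

Section~\ref{sec-prelim} fixes notation and defines double homology on an arbitrary vertex set.

In Section~\ref{sec-hh} we develop two tools. The first is functoriality with respect to relations. It is modelled on the simplicial multivalued maps of Chazal, de Silva and Oudot~\cite{CSO}, except that our relations must be onto and need not be everywhere defined. The second is a short exact sequence associated with a missing edge.

In Section~\ref{sec-stab} we locate the bars and prove the stability theorems.

In Section~\ref{sec-opt} we prove a converse (Theorem~\ref{realize}), in the spirit of Lesnick's universality theorem~\cite{Les}. Prescribed barcodes, supported between a scale and its double, are realized by spaces which are as close as stability and their diameters permit. This gives the optimality of~\eqref{new}. In infinitely many bidegrees it also describes all barcodes of finite spaces. In the other bidegrees we determine all possible bars, but not all their possible combinations.

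\section{Preliminaries}\label{sec-prelim}

\subsection{Persistence modules and distance functions}
Coefficients lie in a principal ideal domain $\kk$, which is a field whenever barcodes are mentioned. A \emph{persistence module} is a functor from the poset $\RR_{\ge0}$ to $\kk$-modules, and $\kk[a,b)$ denotes the interval module of $[a,b)$. An \emph{$\epsilon$-interleaving} of $\mathcal M$ and $\mathcal M'$ consists of natural maps $\mathcal M(t)\to\mathcal M'(t+\epsilon)$ and $\mathcal M'(t)\to\mathcal M(t+\epsilon)$ whose two composites are structure maps. The infimum of such $\epsilon$ is $\dil(\mathcal M,\mathcal M')$. Interleavings of bigraded modules are required to preserve the bigrading.

A module over a field is \emph{q-tame} if $\mathcal M(s)\to\mathcal M(t)$ has finite rank whenever $s<t$. Such a module has a persistence diagram, which we also call its barcode. By the isometry theorem~\cite[Theorem~5.14]{CSGO}, the interleaving distance between q-tame modules equals the bottleneck distance $W_\infty$ between their barcodes. For finite multisets of bounded intervals, $W_\infty\le\epsilon$ means that there is a partial matching which moves endpoints by at most $\epsilon$ and leaves unmatched only intervals of length at most~$2\epsilon$.

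Pseudo-metric spaces are nonempty and may be infinite. The simplices of $R(X,t)$ are the finite subsets of $X$ of diameter at most~$t$. We write $\rad_jX$ for the infimum of those $t$ for which $j$ closed balls of radius $t$ cover~$X$. A \emph{correspondence} is a subset of $X\times Y$ that projects onto both factors.

\begin{definition}
For $r\ge0$, the \emph{truncated Gromov--Hausdorff distance} is
\[
  \dgh^{\,r}(X,Y)=\frac12\inf_C\sup_{(x,y),(x',y')\in C}
  \bigl|\max(d_X(x,x'),r)-\max(d_Y(y,y'),r)\bigr|,
\]
where $C$ runs over all correspondences.
\end{definition}

This is a nonincreasing function of $r$, and $\dgh^{\,0}=\dgh$ by~\cite[Theorem~7.3.25]{BBI}. For bounded spaces the formula gives $|D_X-D_Y|\le2\dgh(X,Y)$.

\subsection{Double homology}
Let $V$ be a set and let $F$ be a functor from the poset of finite subsets of $V$ to $\kk$-modules. Denote by $C^j(F)$ the module of alternating functions $z$ on $V^j$ with $z(x_1,\dots,x_j)\in F(\{x_1,\dots,x_j\})$. Alternating functions are understood to vanish on tuples with a repetition, so that $C^j(F)\cong\prod_{|I|=j}F(I)$. Put
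\[
  (\partial'z)(x_0,\dots,x_j)=\sum_{k=0}^j(-1)^kz(x_0,\dots,\widehat{x_k},\dots,x_j),
\]
where each term is mapped into $F(\{x_0,\dots,x_j\})$, and let $H^j(F)$ be the cohomology of this complex. If $F$ is constant and $V\ne\varnothing$, then $C^*(F)$ is the augmented cochain complex of a full simplex, so it is acyclic.

Let $K$ be a simplicial complex on $V\ne\varnothing$. We always assume that $K$ contains $\varnothing$ and all singletons. The full subcomplex on $I$ is denoted by $K_I$, and $\tH_{-1}(K_\varnothing)=\kk$. Throughout the paper $p=j-i-1$. We define
\[
  \HH_{-i,2j}(K)=H^j\bigl(I\mapsto\tH_p(K_I)\bigr).
\]
For finite $K$ this is the double homology $\HH_{-i,2j}(\mathcal Z_K)$ of the moment-angle complex, since the differential in~\cite[Section~3.3]{BLPSS} differs from ours only by the sign $(-1)^{p+1}$.

The part with $p=-1$ is a copy of $\kk$ in bidegree $(0,0)$, with generator~$1$. In bidegree $(-1,4)$ there are no nonzero coboundaries, and there is the cocycle
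\[
  \omega_K(x,y)=[y]-[x]\in\tH_0(K_{\{x,y\}}).
\]
It is zero if all pairs of vertices are edges, and spans a copy of $\kk$ otherwise. For finite complexes, these two classes figure in the comparison with \"uberhomology in~\cite{V}.

\begin{definition}
The \emph{reduced double homology} of $K$ is
\[
  \rHH(K)=\HH(K)/(\kk\cdot1+\kk\cdot\omega_K).
\]
For a pseudo-metric space $X$, we denote by $\PHHZ(X)$ and $\rP(X)$ the persistence modules $t\mapsto\HH(R(X,t))$ and $t\mapsto\rHH(R(X,t))$. When $\rP_{-i,2j}(X)$ is q-tame, its barcode is denoted by $\rB_{-i,2j}(X)$.
\end{definition}

Clearly $\rHH(K)=0$ if every finite subset of $V$ is a simplex. If $D_X=d_X(u,v)$ for some $u,v$, for instance if $X$ is compact, then evaluation at $(u,v)$ gives a splitting
\begin{equation}\label{split}
  \PHHZ(X)\cong\kk[0,\infty)_{(0,0)}\oplus\kk[0,D_X)_{(-1,4)}\oplus\rP(X).
\end{equation}

The next fact is well known; see for example~\cite{Kah}.

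\begin{lemma}\label{flag}
A finite flag complex $K$ with $\tH_q(K)\ne0$ has at least $2q+2$ vertices.
\end{lemma}
\begin{proof}
We use induction, starting from $q=-1$. Let $q\ge0$, replace $K$ by a minimal full subcomplex with $\tH_q\ne0$, and choose a vertex~$x$. By Mayer--Vietoris, the link of $x$ has $\tH_{q-1}\ne0$, so it has at least $2q$ vertices. Since $K$ is flag and is not a cone, some vertex other than $x$ lies outside this link.
\end{proof}

Hence, for flag $K$, the module $\rHH_{-i,2j}(K)$ vanishes unless $p\ge0$ and $j\ge2p+2$, that is, unless $i<j\le2i$.

\section{Relations, missing edges and double homology}\label{sec-hh}

\subsection{Admissible relations}
For $C\subset V\times W$ and $\sigma\subset V$, let $C(\sigma)$ be the set of elements of $W$ related to some element of~$\sigma$.

\begin{definition}
Let $K$ and $L$ be simplicial complexes on $V$ and $W$. A relation $C\subset V\times W$ is \emph{admissible from $K$ to $L$} if $C(V)=W$ and, for each $\sigma\in K$, all finite subsets of $C(\sigma)$ belong to~$L$. A \emph{section} of $C$ is a map $f\colon W\to V$ with $(f(y),y)\in C$ for all~$y$.
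\end{definition}

Composites of admissible relations are admissible. A section takes non-simplices of $L$ to non-simplices of $K$, because $\tau\subset C(f(\tau))$. For flag complexes it is therefore a homomorphism between the complements of the $1$-skeleta, and two sections of one relation are $\times$-homotopic in the sense of~\cite{Doc}. Homomorphisms of such Borsuk graphs are used to estimate $\dgh$ in~\cite[Section~3]{LMW}.

\begin{proposition}\label{functor}
An admissible relation $C$ from $K$ to $L$ induces a bigraded homomorphism $C_*\colon\HH(K)\to\HH(L)$ with the following properties.
\begin{itemize}
\item[(a)] If $C\subset C'$ are both admissible, then $C_*=C'_*$.
\item[(b)] $(C'\circ C)_*=C'_*C_*$.
\item[(c)] If $K\subset L$ have the same vertices, then the diagonal induces the same map as the inclusion.
\item[(d)] $C_*1=1$ and $C_*\omega_K=\omega_L$, so that $C_*$ descends to $\rHH$.
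\end{itemize}
\end{proposition}
\begin{proof}
Let $I\subset V$ and $J\subset W$ be finite sets such that each $x\in I$ is related to some $s(x)\in J$. Then $s\colon K_I\to L_J$ is simplicial. Two choices $s,s'$ are contiguous, since $s(\sigma)\cup s'(\sigma)\subset C(\sigma)$. We obtain a canonical map
\[
  \rho\colon\tH_p(K_I)\to\tH_p(L_J),
\]
which is compatible with shrinking $I$ and with enlarging~$J$. Consequently a section $f$ defines a cochain map
\[
  (f^\sharp z)(y_1,\dots,y_j)=\rho\,z(fy_1,\dots,fy_j)\in\tH_p(L_{\{y_1,\dots,y_j\}}).
\]
Let $g$ be another section. Choose a total order on $W$, and for $y_1<\dots<y_j$ put
\[
  (Pz)(y_1,\dots,y_j)=\sum_{k=1}^j(-1)^{k-1}\rho\,z(fy_1,\dots,fy_k,gy_k,\dots,gy_j).
\]
We claim that $\partial'P+P\partial'=g^\sharp-f^\sharp$. To check this at a set $J$, use $\rho$ to send the values of $z$ on tuples from $f(J)\cup g(J)$ into the single module $\tH_p(L_J)$. By the compatibility of $\rho$, the claim becomes the usual prism identity for cochains of a simplex with constant coefficients.

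We may thus define $C_*$ as the map induced by $f^\sharp$ for any section~$f$. Property~(a) holds because $f$ and the maps $s$ chosen for $C$ also serve for~$C'$. Property~(b) holds because these choices can be composed. Property~(c) and the equality $C_*1=1$ are immediate. If $fy\ne fy'$, then the choice $s(fy)=y$, $s(fy')=y'$ gives $(f^\sharp\omega_K)(y,y')=[y']-[y]$. If $fy=fy'$, then $\{y,y'\}\in L$ and both sides of this equality are zero. This proves~(d).
\end{proof}

\begin{example}
Suppose $v\ne w$ and $\sigma\cup\{w\}\in K$ whenever $v\in\sigma\in K$. Let $K'=K_{V\setminus\{w\}}$. The diagonal $C$ of $V\setminus\{w\}$ is admissible from $K$ to $K'$, and $C\cup\{(v,w)\}$ is admissible from $K'$ to~$K$. The diagonal of $V$ together with $(v,w)$ is admissible from $K$ to $K$, so the two induced maps are mutually inverse. The invariance under doubling~\cite[Proposition~4.19]{BLPSS} is a special case.
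\end{example}

Now let $\kk[K]$ be the face ring, with generators $v_x$, and let $\mathcal A(K)=\Lambda[u_x\colon x\in V]\otimes\kk[K]$. It has anticommuting derivations $d$ and $d'$, with $du_x=v_x$, $d'u_x=1$ and $dv_x=d'v_x=0$. The \emph{double cohomology} of $K$ is the bigraded algebra $\HH^*(K)=H(H(\mathcal A(K),d),d')$. For finite $K$ it equals $\HH^*(\mathcal Z_K)$ by~\cite[Theorem~4.3]{LPSS}.

\begin{proposition}\label{ring}
An admissible relation $C$ from $K$ to $L$ induces a homomorphism of bigraded algebras $C^*\colon\HH^*(L)\to\HH^*(K)$, which satisfies the contravariant forms of \textup{(a)--(c)}.
\end{proposition}
\begin{proof}
A section $f$ preserves non-simplices. Hence $u_y\mapsto u_{fy}$, $v_y\mapsto v_{fy}$ is an algebra map $\mathcal A(L)\to\mathcal A(K)$, and it commutes with $d$ and~$d'$. It suffices to show that the induced map on $\HH^*$ does not depend on~$f$.

Each multidegree of $\mathcal A(K)$ involves finitely many vertices, so Hochster's description applies~\cite[Section~3.2]{BP}. The $d$-cohomology vanishes outside square-free multidegrees. The component of multidegree $I=\{x_1,\dots,x_j\}$ is identified with the augmented cochain complex of $K_I$ by
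\[
  [w_0,\dots,w_p]^*\longmapsto v_{w_0}\cdots v_{w_p}\,
  \frac{\partial}{\partial u_{w_0}}\cdots\frac{\partial}{\partial u_{w_p}}(u_{x_1}\cdots u_{x_j}).
\]
Write $\langle\alpha;x_1,\dots,x_j\rangle$ for the class corresponding to $\alpha\in\tH^p(K_I)$, and let this symbol be zero if the tuple has a repetition. It is alternating in the $x_k$, and $d'$ acts on it as $(-1)^{p+1}$ times the alternating sum of restrictions. The section $f$ sends $\langle\alpha;y_1,\dots,y_j\rangle$ to $\langle\rho^*\alpha;fy_1,\dots,fy_j\rangle$, where $\rho^*$ is the cohomological version of~$\rho$. As before,
\[
  \langle\alpha;y_1,\dots,y_j\rangle\longmapsto
  \sum_{k=1}^j(-1)^{p+k}\langle\rho^*\alpha;fy_1,\dots,fy_k,gy_k,\dots,gy_j\rangle
\]
is a $d'$-homotopy between the maps given by two sections $f$ and~$g$.
\end{proof}

\subsection{The exact sequence of a missing edge}
Fix vertices $u,v$ with $\{u,v\}\notin K$, and put $W=V\setminus\{u,v\}$. We abbreviate $I\cup\{u\}$ to $Iu$, and so on. For finite $I\subset W$ define
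\[
  N_q(I)=\ker\bigl(\tH_q(K_I)\to\tH_q(K_{Iu})\oplus\tH_q(K_{Iv})\bigr).
\]
This is a functor on finite subsets of~$W$. We have $N_{-1}(\varnothing)=\kk$, and $N_{-1}(I)=0$ for $I\ne\varnothing$. The complex $K_{Iu}$ is obtained from $K_I$ by attaching a cone on the link of $u$ in $K_{Iu}$, and likewise for~$v$. So $N_q(I)$ consists of the classes of $\tH_q(K_I)$ which come from each of these two links.

\begin{proposition}\label{ses}
For $p\ge0$ there is an exact sequence
\[
  0\to H^j(N_p)\to\HH_{-i,2j}(K)\to H^{j-2}(N_{p-1})\to0.
\]
For $p=0$ it gives $\rHH_{-i,2j}(K)\cong H^j(N_0)$. Both statements are natural for inclusions of complexes on $V$ which do not contain $\{u,v\}$.
\end{proposition}
\begin{proof}
We have $K_{Iuv}=K_{Iu}\cup K_{Iv}$ and $K_I=K_{Iu}\cap K_{Iv}$. Mayer--Vietoris gives a natural exact sequence
\begin{multline}\label{mv}
  0\to N_p(I)\to\tH_p(K_I)\to\tH_p(K_{Iu})\oplus\tH_p(K_{Iv})\\
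  \to\tH_p(K_{Iuv})\xrightarrow{\ \delta\ }N_{p-1}(I)\to0.
\end{multline}
Let $C^*_p$ be the complex of the functor $I\mapsto\tH_p(K_I)$ on~$V$. Extension by zero makes $C^*(N_p)$ a subcomplex of~$C^*_p$. The formula $(\pi z)(\mathbf x)=\delta z(u,v,\mathbf x)$ defines a surjective cochain map $\pi\colon C^*_p\to C^{*-2}(N_{p-1})$ which vanishes on this subcomplex. Filter $\ker\pi/C^*(N_p)$ by the number of arguments lying in~$W$. The filtration is finite in each degree, and its quotients are products of the complexes
\[
  0\to\tH_p(K_I)/N_p(I)\to\tH_p(K_{Iu})\oplus\tH_p(K_{Iv})\to\ker\delta\to0.
\]
These are exact by~\eqref{mv}, so $H^*(\ker\pi)=H^*(N_p)$. It remains to prove that $\pi$ is surjective in cohomology.

Let $z\in C^{j-2}(N_{p-1})\subset C^{j-2}_{p-1}$ be a cocycle. Lift it to an alternating function $\tilde z$ whose value at each set $I$ is a reduced simplicial cycle of $K_I$, and which is zero on tuples containing $u$ or~$v$. The values of $\partial'\tilde z$ are boundaries, and they are zero on tuples containing both $u$ and~$v$. So $\partial'\tilde z=\partial y$, where $\partial$ is the simplicial boundary and $y$ is an alternating function with values in $p$-chains of the full subcomplexes, again zero on tuples containing both $u$ and~$v$. Since $\partial\partial'y=\partial'\partial'\tilde z=0$, the values of $\partial'y$ are cycles. Their homology classes form a cocycle of~$C^j_p$. For a tuple $\mathbf x$ in $W$ we have
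\[
  (\partial'y)(u,v,\mathbf x)=y(v,\mathbf x)-y(u,\mathbf x),\qquad
  \partial y(u,\mathbf x)=\partial y(v,\mathbf x)=\tilde z(\mathbf x).
\]
By the definition of $\delta$, the map $\pi$ sends this cocycle to $\pm z$.

Finally, $H^*(N_{-1})$ is a copy of $\kk$ in degree $0$, and it is generated by $\pi\omega_K$. This gives the statement for $p=0$.
\end{proof}

\subsection{Vanishing theorems}

\begin{lemma}\label{size}
Suppose that $K$ is flag and that every edge path from $u$ to $v$ has length at least $n\ge2$. If $q\ge0$ and $N_q(I)\ne0$, then $|I|\ge(2q+2)(n-1)$.
\end{lemma}
\begin{proof}
Let $h(x)\le\infty$ be the distance from $u$ to $x$ in the $1$-skeleton of~$K$. Fix $l$ with $1\le l\le n-1$, and let $A$, $B$ and $S$ be the subsets of $I$ on which $h\le l$, $h\ge l$ and $h=l$, respectively. Then $K_I=K_A\cup K_B$ and $K_S=K_A\cap K_B$. The neighbours of $u$ in $I$ lie in $A$, and those of $v$ lie in~$B$. A nonzero element of $N_q(I)$ therefore comes from both $\tH_q(K_A)$ and $\tH_q(K_B)$, and by Mayer--Vietoris it comes from $\tH_q(K_S)$. Lemma~\ref{flag} gives $|S|\ge2q+2$. The sets $S$ for different $l$ are disjoint.
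\end{proof}

\begin{theorem}\label{diam}
Let $K$ be a flag complex with $\rHH_{-i,2j}(K)\ne0$. Then any two vertices of $K$ are joined by an edge path of length at most~$c_{ij}$.
\end{theorem}
\begin{proof}
Suppose every edge path from $u$ to $v$ has length at least $n\ge2$. By Proposition~\ref{ses} and Lemma~\ref{size}, either $j\ge(2p+2)(n-1)$, or $p\ge1$ and $j-2\ge2p(n-1)$. The first inequality implies the second. Comparing with~\eqref{cij}, we get $n\le c_{ij}$ both for $p=0$ and for $p\ge1$.
\end{proof}

In particular, a complex without edges has $\rHH=0$. In the finite case this is contained in~\cite[Theorem~6.7]{LPSS}.

The next proof adapts the reduction of bold homology to connected dominating sets, which is due to Caputi, Celoria and Collari~\cite{CCC1}. Its first step is the comparison made in~\cite{CCC2,V}.

\begin{proposition}\label{dom}
If $\rHH_{-i,2j}(K)\ne0$, then there is a set $A$ of $j$ vertices such that every vertex lies in $A$ or has a neighbour in~$A$.
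\end{proposition}
\begin{proof}
Let $F(I)=H_p(K_I)$ be unreduced homology. Then $\rHH_{-i,2j}(K)$ embeds in $H^j(F)$. This is clear for $p\ge1$. For $p=0$, the quotient of $F$ by reduced homology equals $\kk$ on nonempty sets and $0$ on~$\varnothing$. Its cohomology is $\kk$ in degree $1$, and the connecting map sends the generator to~$\omega_K$. The embedding follows.

The module $F(I)$ is the sum of the modules $H_p(K_A)$ over the components $K_A$ of~$K_I$. The differential does not decrease $|A|$, so $|A|$ defines a filtration of $C^*(F)$ which is finite in each degree. Let $V_A$ be the set of vertices which are neither in $A$ nor adjacent to it. The associated graded complex is a product over the finite connected full subcomplexes $K_A$. The factor for $A$ is the complex of the constant functor $H_p(K_A)$ on $V_A$, shifted by~$|A|$. It is acyclic if $V_A\ne\varnothing$, and is concentrated in degree $|A|$ otherwise. Since $H^j(F)\ne0$, some $A$ has $|A|=j$ and $V_A=\varnothing$.
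\end{proof}

\section{Stability}\label{sec-stab}

\subsection{The location of bars}
For $i<j\le2i$ put
\[
  r_{ij}(X)=\max(D_X/c_{ij},\ \rad_jX).
\]

\begin{theorem}\label{bars}
Let $X$ be any pseudo-metric space and let $t\ge0$.
\begin{itemize}
\item[(a)] The module $\rP_{-i,2j}(X)$ vanishes at $t$ unless $r_{ij}(X)\le t<D_X$.
\item[(b)] The structure map of $\rP(X)$ from $t$ to $2t$ is zero.
\end{itemize}
\end{theorem}
\begin{proof}
If the module is nonzero at $t$, then $D_X\le c_{ij}t$ by Theorem~\ref{diam} and $\rad_jX\le t$ by Proposition~\ref{dom}. Also $t<D_X$, since otherwise every finite subset of $X$ is a simplex. This proves~(a).

For (b), use Zorn's lemma to choose a maximal subset $A\subset X$ whose pairwise distances exceed~$t$. Every point of $X$ is within distance $t$ of a point of~$A$. Let
\[
  C=\{(a,x)\in A\times X\colon d_X(a,x)\le t\},
\]
and let $E$ be the union of $C$ and the diagonal of~$X$. A simplex $\sigma$ of $R(X,t)$ contains at most one point of~$A$. If it contains none, then $E(\sigma)=\sigma$. If it contains $a$, then $E(\sigma)$ is the closed ball of radius $t$ about~$a$. Hence $E$ is admissible from $R(X,t)$ to $R(X,2t)$, and so is~$C$. By Proposition~\ref{functor}, the structure map equals $E_*=C_*$.

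The relation $C$ is also admissible from $R(A,t)$ to $R(X,2t)$, and the diagonal of $A$ is admissible from $R(X,t)$ to $R(A,t)$. So the structure map factors through $\rHH(R(A,t))$. This module is zero because $R(A,t)$ has no edges.
\end{proof}

By (a), $\rP(X)=0$ when $X$ is unbounded.

\subsection{Stability for $\PHHZ$}

\begin{theorem}\label{general}
For arbitrary pseudo-metric spaces $X$ and $Y$,
\[
  \dil(\PHHZ(X),\PHHZ(Y))\le2\dgh(X,Y).
\]
Moreover, for every $\epsilon>2\dgh(X,Y)$, the contravariant functors $t\mapsto\HH^*(R(X,t))$ and $t\mapsto\HH^*(R(Y,t))$ are $\epsilon$-interleaved by homomorphisms of bigraded algebras.
\end{theorem}
\begin{proof}
Choose a correspondence $C$ which changes distances by at most~$\epsilon$. For each $t$ it is admissible from $R(X,t)$ to $R(Y,t+\epsilon)$, and its transpose $C^T$ is admissible from $R(Y,t)$ to $R(X,t+\epsilon)$. The induced maps are natural in $t$ by Proposition~\ref{functor}(b),(c). Both $C^T\circ C$ and $C\circ C^T$ contain the diagonal, so they induce the structure maps by Proposition~\ref{functor}(a). For cohomology, use Proposition~\ref{ring} in the same way.
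\end{proof}

\begin{proposition}\label{net}
Suppose that every point of $X$ is within distance $e$ of a point of $A\subset X$. Then the structure maps of $\PHHZ(X)$ and $\rP(X)$ from $t$ to $t+2e$ factor through $\HH(R(A,t))$ and $\rHH(R(A,t))$, respectively. In particular, if $X$ is totally bounded and $\kk$ is a field, then both modules are q-tame.
\end{proposition}
\begin{proof}
The relation $E=\{(x,x')\colon d_X(x,x')\le e\}$ is admissible from $R(X,t)$ to $R(X,t+2e)$. It contains the diagonal. It also contains the admissible relation $E\cap(A\times X)$, which factors through $R(A,t)$ as in the proof of Theorem~\ref{bars}. Now apply Proposition~\ref{functor}. If $X$ is totally bounded, then $A$ can be chosen finite for each $e>0$.
\end{proof}

\subsection{Stability for $\rP$}
We can now prove the main estimate.

\begin{theorem}\label{main}
Let $X$ and $Y$ be bounded pseudo-metric spaces, and let $i<j\le2i$. Suppose $0\le r\le\min(r_{ij}(X),r_{ij}(Y))$; for instance, $r=\min(D_X,D_Y)/c_{ij}$. Then
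\[
  \dil\bigl(\rP_{-i,2j}(X),\rP_{-i,2j}(Y)\bigr)\le
  \min\Bigl\{2\dgh^{\,r}(X,Y),\ \tfrac14\max(D_X,D_Y)\Bigr\}.
\]
\end{theorem}
\begin{proof}
Let $\epsilon>2\dgh^{\,r}(X,Y)$, and choose a correspondence $C$ which changes truncated distances by at most~$\epsilon$. If $t\ge r$, $(x,y),(x',y')\in C$ and $d_X(x,x')\le t$, then
\[
  d_Y(y,y')\le\max(d_X(x,x'),r)+\epsilon\le t+\epsilon.
\]
So $C$ is admissible from $R(X,t)$ to $R(Y,t+\epsilon)$ for $t\ge r$, and the symmetric statement holds for~$C^T$. As in Theorem~\ref{general}, the induced maps satisfy the interleaving identities for $t\ge r$. For $t<r$ both modules vanish, by Theorem~\ref{bars}(a). We use the zero maps there, and the remaining identities hold because their sources are zero. This proves the first bound.

Let $D=\max(D_X,D_Y)$. In both modules the structure map from $t$ to $t+D/2$ is zero. For $t\le D/2$ this follows from Theorem~\ref{bars}(b), and for $t\ge D/2$ the target vanishes. Hence the zero maps form a $D/4$-interleaving.
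\end{proof}

For finite spaces, Theorem~\ref{main} implies~\eqref{old}, by~\eqref{split} and the inequality $|D_X-D_Y|\le2\dgh(X,Y)$. Over a field, Proposition~\ref{net} and the isometry theorem turn it into a statement about barcodes.

\begin{corollary}\label{barstab}
If $X$ and $Y$ are totally bounded and $i,j,r$ are as in Theorem~\ref{main}, then
\[
  W_\infty\bigl(\rB_{-i,2j}(X),\rB_{-i,2j}(Y)\bigr)\le
  \min\Bigl\{2\dgh^{\,r}(X,Y),\ \tfrac14\max(D_X,D_Y)\Bigr\}.
\]
\end{corollary}

\section{Optimality}\label{sec-opt}
In this section $\kk$ is a field, $i<j\le2i$ and $c=c_{ij}$.

\subsection{Layered complexes}

\begin{definition}
A \emph{layered complex} is a finite flag complex on a set $\{u,v\}\sqcup W$ with a height function $h$, such that $h(u)=0$, $h(v)=c$, $h(W)\subset\{1,\dots,c-1\}$, and the heights of adjacent vertices differ by at most~$1$.

The \emph{layered join} of layered complexes $K^k$ on $\{u,v\}\sqcup W_k$ is the flag complex on $\{u,v\}\sqcup\bigsqcup_kW_k$ whose edges are those of the $K^k$, together with all pairs $\{x,y\}$ such that $x\in W_k$, $y\in W_l$, $k\ne l$ and $|h(x)-h(y)|\le1$.
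\end{definition}

Since $c\ge2$, the pair $\{u,v\}$ is a missing edge of any layered complex~$K$. For $I\subset W$ put
\[
  \nu_K(I)=\sum_{q\ge-1}\dim N_q(I)\,s^{q+1}\in\mathbb Z[s].
\]
Let $S_l$, for $1\le l\le c-1$, be the full subcomplex of $K_I$ on the vertices of height~$l$. Let $S_0$ and $S_c$ be the full subcomplexes of $K_I$ on the neighbours of $u$ and of $v$, respectively. Let $P_l$ be the full subcomplex of $K_I$ on the vertices of heights $l$ and $l+1$. These form a zigzag of inclusions
\begin{equation}\label{zigzag}
  S_0\to P_0\leftarrow S_1\to P_1\leftarrow\dots\to P_{c-1}\leftarrow S_c.
\end{equation}

\begin{lemma}\label{product}
If $N_q(I)\ne0$, then every term of~\eqref{zigzag} has $\tH_q\ne0$. If $K$ is the layered join of the $K^k$, then $\nu_K(I)=\prod_k\nu_{K^k}(I\cap W_k)$.
\end{lemma}
\begin{proof}
The sequence of augmented chain complexes
\[
  0\to\bigoplus_{l=1}^{c-1}\widetilde C_*(S_l)\to
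  \bigoplus_{l=0}^{c-1}\widetilde C_*(P_l)\to\widetilde C_*(K_I)\to0
\]
is exact, as one checks simplex by simplex. So the colimit of the zigzag $Z_q$ obtained by applying $\tH_q$ to~\eqref{zigzag} embeds in $\tH_q(K_I)$. Inside this colimit, $N_q(I)$ is the intersection of the images of the two end terms.

By Gabriel's theorem, a finite zigzag of finite-dimensional vector spaces is a direct sum of interval modules; see~\cite{CdS}. The colimit and the intersection are additive. An interval module contributes $\kk$ to the intersection if its support is the whole zigzag. Otherwise one of its end terms is zero, and it contributes nothing. Hence $\dim N_q(I)$ is the number of summands of $Z_q$ with full support. This gives the first statement.

In a layered join, each term of~\eqref{zigzag} is the ordinary join of the corresponding terms for the~$K^k$. By the K\"unneth formula, $\bigoplus_qZ_q$, graded by $q+1$, is the termwise tensor product of the corresponding zigzags. A tensor product of interval modules is the interval module on the intersection of their supports, so it has full support exactly when all its factors do.
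\end{proof}

\subsection{Realization of barcodes}

\begin{theorem}\label{realize}
Let $1/c\le\lambda\le1/2$ and $D,D'>0$. Let $B$ and $B'$ be finite multisets of intervals of the form $[a,b)$, contained in $[\lambda D,2\lambda D)$ and in $[\lambda D',2\lambda D')$, respectively. If $j=2i\ge4$, assume also that the intervals within each multiset are pairwise disjoint. Then there are finite metric spaces $X$ and $Y$ of diameters $D$ and $D'$ such that $\rB_{-i,2j}(X)=B$, $\rB_{-i,2j}(Y)=B'$ and
\[
  2\dgh(X,Y)=\max\{|D-D'|,\ W_\infty(B,B')\}.
\]
\end{theorem}
\begin{proof}
In Steps 1--4 we construct $X$ from any finite list of pairs
\[
  \lambda D\le a_k\le b_k\le2\lambda D
\]
whose nonempty intervals $[a_k,b_k)$ form~$B$. In Steps 1--3 the parameter $t$ ranges over $[\lambda D,2\lambda D)$.

\smallskip
\emph{Step 1: blocks.}
For $n\ge2(c-1)$, consider a cycle made of two paths from $u$ to $v$, with $n$ interior vertices in total. Assign heights which are nondecreasing along each path. The first path has one vertex of each height $0,\dots,c$. The second has one vertex of each height other than $1$, and its remaining vertices have height~$1$. We call the set $W$ of interior vertices a \emph{block} of size~$n$. Let $x$ and $y$ be the neighbours of $v$ on the first and the second path.

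Given parameters $a\le b$, we associate with the block a layered complex at time~$t$. It has all edges of the cycle other than $\{x,v\}$, the edge $\{x,v\}$ if $t\ge a$, and the edge $\{x,y\}$ if $t\ge b$. The block is \emph{active} if $a\le t<b$.

If the block is not active, then the link of $v$ is a simplex, so $N_q=0$ for $q\ge0$. If it is active, then the complex is a cycle of length at least~$4$. By~\eqref{mv}, the only nonzero $N_q(I)$ with $q\ge0$ is then $N_0(W)\cong\kk$. Thus
\begin{equation}\label{block}
  \nu(I)=\begin{cases}
    1&\text{if }I=\varnothing,\\
    s&\text{if $I$ is an active block},\\
    0&\text{otherwise.}
  \end{cases}
\end{equation}

\smallskip
\emph{Step 2: the filtration.}
For each $k$ take a \emph{main block} $W_k$ with parameters $(a_k,b_k)$ and size
\[
  n=\begin{cases}j&\text{if }p=0,\\ j-2-2(p-1)(c-1)&\text{if }p\ge1.\end{cases}
\]
We have $n\ge2(c-1)$ by~\eqref{cij}. If $c=2$, let $M_t$ be the layered join of the complexes of the main blocks. If $c\ge3$, we define the layered complex $M_t$ differently. Glue the complexes of the main blocks by identifying the copies of $v$ and the copies of each vertex of height at most~$1$. Then join two vertices of heights in $\{2,\dots,c-1\}$ from different blocks whenever their heights differ by at most $1$, and take the flag complex. In both cases, the complex of each main block is a full subcomplex of~$M_t$.

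We claim that for $c\ge3$ formula~\eqref{block} holds for~$M_t$. Suppose $N_q(I)\ne0$ with $q\ge0$. Since $u$ has only two neighbours, Lemma~\ref{product} shows that $q=0$ and that all terms of~\eqref{zigzag} are nonempty and disconnected. For $l\ge2$ the complex $P_l$ is the join of its intersections with the blocks. A join of two nonempty complexes is connected, so $P_l$ lies in one block. This block is the same for all $l\ge2$, because consecutive $P_l$ intersect. Hence $I$ lies in one block, and Step~1 proves the claim.

Take also $\max(p-1,0)$ \emph{auxiliary blocks} of size $2(c-1)$ with parameters $(\lambda D,2\lambda D)$. They are active for all~$t$, and we denote their union by~$U$. Let $K_t$ be the layered join of $M_t$ and the complexes of the auxiliary blocks. Lemma~\ref{product} and~\eqref{block} give the following description for $K_t$ and $q\ge0$. The space $N_q(I)$ has dimension one if $I$ is a union of $q+1$ active blocks, of which at most one is main when $c\ge3$. Otherwise it is zero.

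\smallskip
\emph{Step 3: the double homology of $K_t$.}
For fixed $q$, none of the sets just described contains another. So the differential of $C^*(N_q)$ is zero. If $p=0$, then Proposition~\ref{ses} gives
\[
  \rHH_{-i,2j}(K_t)\cong\bigoplus_kN_0(W_k).
\]

Let $p\ge1$, so that $|U\cup W_k|=j-2$. We claim that $C^j(N_p)=0$ and that $C^{j-2}(N_{p-1})$ is supported on the sets $U\cup W_k$. There are only $p-1$ auxiliary blocks, so the claim holds when no union involving two main blocks contributes. This is the case if $c\ge3$. It is also the case if $j=2i$, by the disjointness assumption. In the remaining case $c=2$ and $n=j-2p\ge3$, while the auxiliary blocks have size~$2$. A union of $p+1$ blocks then has at least $2(p-1)+2n>j$ elements, and a union of $p$ blocks has $j-2$ elements only if exactly one of them is main. This proves the claim, and Proposition~\ref{ses} gives
\[
  \rHH_{-i,2j}(K_t)\cong\bigoplus_kN_{p-1}(U\cup W_k).
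\]

Both decompositions are natural in~$t$. The $k$th summand is zero for $t\notin[a_k,b_k)$. On $[a_k,b_k)$ it has dimension one, and the full subcomplex on $U\cup W_k\cup\{u,v\}$ does not change. So the $k$th summand is $\kk[a_k,b_k)$.

\smallskip
\emph{Step 4: the metric.}
Let $X$ be the common vertex set of the~$K_t$. For distinct $x,y\in X$, let $w(x,y)$ be the least $t\in[\lambda D,2\lambda D)$ with $\{x,y\}\in K_t$, or $2\lambda D$ if there is no such~$t$. Put $w(x,x)=0$. The nonzero values of $w$ lie in $[\lambda D,2\lambda D]$, so $w$ is a metric. Therefore
\[
  d_X(x,y)=\max\Bigl\{w(x,y),\ \frac Dc\,|h(x)-h(y)|\Bigr\}
\]
is a metric, and its diameter is $d_X(u,v)=D$.

Since $D/c\le\lambda D$, we have $R(X,t)=K_t$ for $\lambda D\le t<2\lambda D$. At all other scales the reduced double homology vanishes. Indeed, for $t<\lambda D$ there are no edges, and for $t\ge D$ the complex is a simplex. For $2\lambda D\le t<D$, two vertices are adjacent exactly when their heights differ by at most $ct/D$. Then $\{u,v\}$ is a missing edge and the link of $u$ is a simplex, so $N_q=0$ for $q\ge0$ and Proposition~\ref{ses} applies. Hence $\rB_{-i,2j}(X)=B$.

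\smallskip
\emph{Step 5: the pair of spaces.}
Put $\epsilon=\max\{|D-D'|,W_\infty(B,B')\}$, and choose a partial matching of $B$ and $B'$ of cost at most~$\epsilon$. We make two lists $(a_k,b_k)$ and $(a'_k,b'_k)$ with the same index set. A matched pair of intervals contributes one entry to each list. An unmatched interval $[a,b)\in B$ contributes $(a,b)$ to the first list and $(e,e)$ to the second, where
\[
  e\in[b-\epsilon,a+\epsilon]\cap[\lambda D',2\lambda D'].
\]
Such an $e$ exists because $b-a\le2\epsilon$, $b-\epsilon\le2\lambda D'$ and $a+\epsilon\ge\lambda D'$. Unmatched intervals of $B'$ are treated symmetrically.

The two lists give metric spaces $X$ and $Y$ on the same set, with the required diameters and barcodes. Each nonzero value of $w$ is one of $\lambda D$, $2\lambda D$, $a_k$, $b_k$, and the corresponding value for $Y$ is its primed counterpart. Hence $|d_X-d_Y|\le\epsilon$, so $2\dgh(X,Y)\le\epsilon$. The opposite inequality follows from Corollary~\ref{barstab} and $|D-D'|\le2\dgh(X,Y)$.
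\end{proof}

\subsection{Optimality of the constants}

\begin{corollary}\label{optimal}
Let $i<j\le2i$ and $D>0$.
\begin{itemize}
\item[(a)] An interval $[a,b)$ belongs to $\rB_{-i,2j}(X)$ for some finite metric space $X$ of diameter $D$ if and only if $D/c_{ij}\le a<b\le\min(2a,D)$.
\item[(b)] For each $0<\delta\le D/4$ there are finite metric spaces $X$, $Y$ of diameter $D$ with
\[
  \dil\bigl(\rP_{-i,2j}(X),\rP_{-i,2j}(Y)\bigr)=2\dgh(X,Y)=\delta.
\]
\item[(c)] For each $r>D/c_{ij}$ there are finite metric spaces $X$, $Y$ of diameter $D$ with $\dgh^{\,r}(X,Y)=0$ and $\dil\bigl(\rP_{-i,2j}(X),\rP_{-i,2j}(Y)\bigr)>0$.
\end{itemize}
Thus~\eqref{new} fails in bidegree $(-i,2j)$ if any one of $2$, $\frac14$ and $c_{ij}$ is replaced by a smaller positive number.
\end{corollary}
\begin{proof}
The conditions in (a) are necessary by Theorem~\ref{bars}. They are sufficient by Theorem~\ref{realize} with $\lambda=\min(a/D,1/2)$. For (b), apply Theorem~\ref{realize} with $D'=D$, $\lambda=1/2$, $B=\{[D/2,D/2+2\delta)\}$ and $B'=\varnothing$.

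For (c), take a space $X$ with the bar $[D/c,2D/c)$. Put $r'=\min(r,D)$, and let $Y$ be the same set with $d_Y=\max(d_X,r')$ on distinct points. Then $\dgh^{\,r}(X,Y)=0$. The complex $R(Y,t)$ has no edges for $t<r'$, so no bar of $\rP(Y)$ is born at $D/c$. The two finite barcodes differ, so their bottleneck distance is positive.
\end{proof}

We have $c_{ij}=2$ in the bidegrees $(-1,4)$ and $(-2,6)$, and whenever $4i+3\le3j$. By Theorem~\ref{bars}, all bars then lie in $[D_X/2,D_X)$. So Theorem~\ref{realize} with $\lambda=1/2$ gives a complete answer.

\begin{corollary}
Suppose that $c_{ij}=2$, and that $j<2i$ or $i=1$. Then the barcodes $\rB_{-i,2j}(X)$ of finite metric spaces of diameter $D>0$ are exactly the finite multisets of intervals $[a,b)\subset[D/2,D)$. Among finite metric spaces with prescribed diameters $D,D'>0$ and such prescribed barcodes $B,B'$, the least value of $2\dgh$ is $\max\{|D-D'|,W_\infty(B,B')\}$.
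\end{corollary}

In general, bars which can occur separately need not occur together. So the restriction to a window $[\lambda D,2\lambda D)$ in Theorem~\ref{realize} cannot simply be dropped.

\begin{example}
Let $c\ge5$, and let $X$ be a finite space of diameter $D$ such that $\rB_{-i,2j}(X)$ has a bar born at $D/c$. By Proposition~\ref{dom}, all of $X$ is within distance $D/c$ of a set $A$ of $j$ points. By Proposition~\ref{net}, the structure map from $D/2$ to $D/2+2D/c<D$ factors through $\rHH_{-i,2j}(R(A,D/2))$, which has dimension at most~$2^j$. Hence the barcode contains at most $2^j$ copies of $[D/2,D)$.
\end{example}

We do not know a description of all barcodes that occur when $c_{ij}\ge3$.

\end{document}
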